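\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Real}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{step}{Step}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Optimal remainder estimates]{Optimal remainder estimates for weighted critical $p$--Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how fast finite-energy solutions of critical equations of Caffarelli--Kohn--Nirenberg type approach a multiple of the fundamental solution at infinity. Shakerian and V\'etois obtained an unspecified rate for positive solutions with a nonnegative source. We find the optimal rate and remove both sign conditions. For $1<p\le2$, the rate holds for every solution. For $p>2$, it holds whenever the source has nonzero integral, and we show that this condition cannot be dropped in general. When the integral vanishes, the equation cannot be linearized at infinity, and we use instead a Bochner-type inequality for the stress field. In dimension two, we also find the exact decay exponent in this degenerate case for all $p>1$.
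\end{abstract}

\maketitle

\section{Introduction and main results}

We study the behavior at infinity of weak solutions to
\begin{equation}\label{Eq}
\left\{\begin{aligned}&-\divergence\big(|x|^{-ap}|\nabla u|^{p-2}\nabla u\big)=f(x,u)&&\text{in }\R^n\\
&u\in D^{1,p}\big(\R^n,|x|^{-ap}\big).\end{aligned}\right.
\end{equation}
Throughout the paper, $n\ge2$, the parameters satisfy
\begin{equation}\label{Par}
p>1,\quad a<\frac{n-p}{p},\quad a\le b<a+1,\quad q=\frac{np}{n-p(1+a-b)}\in(p,\infty),
\end{equation}
and $f$ is a Carath\'eodory function such that, for some $\Lambda>0$,
\begin{equation}\label{Growth}
|f(x,s)|\le\Lambda|x|^{-bq}|s|^{q-1}\quad\text{for all }s\in\R\text{ and a.e. }x\in\R^n.
\end{equation}
The energy space is the completion of $C^\infty_c(\R^n)$ for the norm $\||x|^{-a}\nabla u\|_{L^p}$. The model case $f=|x|^{-bq}|u|^{q-2}u$ is the equation of the extremals of the Caffarelli--Kohn--Nirenberg inequality~\cite{CKN}.

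\smallskip
Set
$$\mu:=\frac{n-p(1+a)}{p-1}\quad\text{and}\quad\sigma:=\frac{\mu(q-p)}{p},$$
and for $j\ge1$, let $\delta_j$ be the positive root of
\begin{equation}\label{Deltaj}
(p-1)\,\delta_j(\mu+\delta_j)=j(j+n-2).
\end{equation}
For every solution $u$, the function $f(x,u)$ is integrable (see Section~\ref{SecFirst}). We define $\alpha\in\R$ and the remainder $\mathcal R_u$ by
\begin{gather}
|\alpha|^{p-2}\alpha=\frac{1}{\mu^{p-1}|\Sp|}\int_{\R^n}f(x,u)\,dx,\label{Alpha}\\
\mathcal R_u(x):=\big||x|^\mu u(x)-\alpha\big|+\big||x|^{\mu+1}\nabla u(x)+\alpha\mu|x|^{-1}x\big|.\nonumber
\end{gather}
Our main theorem assumes nothing about the signs of $u$ and $f$.

\begin{theorem}\label{Th1}
Let $u$ be a solution of \eqref{Eq}. Then $\mathcal R_u(x)=O(|x|^{-\delta})$ as $|x|\to\infty$ for some $\delta=\delta(n,p,a,b)>0$. If $p\le2$, or if $\alpha\ne0$, then there exists $C>0$ such that for $|x|\ge2$,
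\begin{equation}\label{Main}
\mathcal R_u(x)\le C\rho(|x|),\quad\text{where}\quad\rho(r):=\begin{cases}r^{-\min(\sigma,\delta_1)}&\text{if }\sigma\ne\delta_1\\ r^{-\sigma}\ln r&\text{if }\sigma=\delta_1.\end{cases}
\end{equation}
\end{theorem}

More can be said in each of the cases $\alpha\ne0$ and $\alpha=0$. When $n=2$, we let $\delta_*$ be the unique positive solution of
\begin{equation}\label{DeltaStar}
\sqrt{\delta_*}+\sqrt{\mu+\delta_*}=\frac{1}{(p-1)\sqrt{\delta_*}}+\frac{1}{\sqrt{\mu+\delta_*}}.
\end{equation}

\begin{theorem}\label{Th2}
Let $u$ be a solution of \eqref{Eq}. The following hold as $|x|\to\infty$.
\begin{enumerate}
\item[(i)] If $\alpha\ne0$ and $\delta_1<\sigma$, then there exists $x_0\in\R^n$ such that
$$|x|^\mu u(x)=\alpha+\langle x_0,x\rangle|x|^{-1-\delta_1}+O(|x|^{-\eta})\quad\forall\eta<\min(\sigma,2\delta_1,\delta_2).$$
\item[(ii)] If $\alpha=0$, then $\mathcal R_u=O(|x|^{-\underline\delta})$, where $\underline\delta=\underline\delta(n,p,a)>0$ is given by \eqref{DeltaLow}. For $p=2$, we have $\underline\delta=\delta_1$.
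\item[(iii)] If $\alpha=0$ and $p<2$, then $\mathcal R_u=O(|x|^{-\delta})$ for some $\delta>\delta_1$.
\item[(iv)] If $\alpha=0$ and $n=2$, then $\mathcal R_u=O(|x|^{-\delta_*})$.
\end{enumerate}
\end{theorem}

The last theorem shows that \eqref{Main} and (iv) are optimal, and that the threshold $p=2$ in Theorem~\ref{Th1} is genuine.

\begin{theorem}\label{Th3}
In each of the following cases, there exist a function $f$ satisfying \eqref{Growth} and a solution $u$ of \eqref{Eq} with the stated properties.
\begin{enumerate}
\item[(i)] For all parameters as in \eqref{Par}: $u>0$, $f(x,u)>0$ and
$$\limsup_{|x|\to\infty}\frac{\big||x|^\mu u(x)-\alpha\big|}{\rho(|x|)}>0.$$
\item[(ii)] For $p>2$ and $ap<2(n-p)$, in particular for $2<p\le n$: $\alpha=0$ and $\limsup_{|x|\to\infty}|x|^{\mu+\delta}u(x)>0$ for some $\delta<\delta_1$.
\item[(iii)] For $n=2$: $\alpha=0$ and $\limsup_{|x|\to\infty}|x|^{\mu+\delta_*}u(x)>0$.
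\end{enumerate}
\end{theorem}

For example, if $a=b=0$, then $\delta_1=1$ and $\sigma=p/(p-1)$. In this case the estimate $\mathcal R_u=O(|x|^{-1})$ holds for all $f$ and all solutions if and only if $p\le2$. In dimension two, the best estimate valid for all solutions is $\mathcal R_u=O(\rho(|x|)+|x|^{-\delta_*})$, whatever $p$, $a$ and $b$ are.

\smallskip
These results improve the main theorem of Shakerian and V\'etois~\cite{SV}. Extending the work of V\'etois~\cite{Vet} and Sciunzi~\cite{Sci} on the unweighted equation, they proved that $\mathcal R_u$ is bounded for $|x|\ge1$. When $u>0$ and $f(x,u)\ge0$, which forces $\alpha>0$, they also proved that $|x|^\mu u-\alpha=O(|x|^{-\delta})$ for an unspecified $\delta>0$, and that the gradient part of $\mathcal R_u$ tends to zero. Their upper bound is our starting point. The later results that we know of concern positive solutions. They include two-sided bounds in the presence of a Hardy potential (Le~\cite{Le}), classification without an energy assumption (Zhang~\cite{Zha}) and the optimal symmetry range for extremals (Fan, Li and Zhang~\cite{FLZ}).

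\smallskip
The case $\alpha=0$ is the difficult one, because there is no leading profile around which to linearize. The model example is the odd extension of a positive homogeneous $p$-harmonic function in a half-space. For $a=0$, its exponent was computed in the plane (see Aronsson~\cite{Aro}) and estimated in higher dimensions by Bidaut-V\'eron, Garcia-Huidobro and V\'eron~\cite{BGV} and Llorente, Manfredi, Troy and Wu~\cite{LMTW}. The change of behavior at $p=2$ is already visible in those works, and Theorem~\ref{Th3}~(ii) adapts it to our problem. Such functions serve as barriers for odd solutions, as in Hynd, Larson and Lindgren~\cite{HLL}. In Theorem~\ref{Th2}, however, nothing is known about the nodal set.

\smallskip
For $n\ge3$, we use a Bochner identity for the stress field $|\nabla u|^{p-2}\nabla u$, a tool which appears in Cianchi and Maz'ya~\cite{CM} and Ciraolo, Figalli and Roncoroni~\cite{CFR}. We add divergence terms to it in the manner of Gidas and Spruck~\cite{GS}. The choice of these terms is the main new point. For $n=2$, we use the quasiregularity of the gradient, an idea of Bojarski, Iwaniec and Manfredi (see~\cite{Man}). Janfalk~\cite{Jan} classified the isolated singularities of planar $p$-harmonic functions by the hodograph method, and Mercuri~\cite{Mer} recently used a Beltrami system for the stress field of equations with a source.

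\smallskip
The paper is organized as follows. Section~\ref{SecFirst} identifies the limit $\alpha$, and Section~\ref{SecSecond} treats the case $\alpha\ne0$. The case $\alpha=0$ occupies Sections~\ref{SecEnergy} to~\ref{SecPlane}. The examples are constructed in Section~\ref{SecOpt}.

\begin{remark}
When $n\ge3$, $p\ne2$ and $\alpha=0$, we do not determine the best decay exponent, which we expect to be that of the half-space solution. This does not affect the optimality of Theorem~\ref{Th1}. It does leave open the best rate common to all solutions when $n\ge3$ and $p>2$.
\end{remark}

\section{The first-order term}\label{SecFirst}

We write $x=e^t\theta$ and regard $u$ as a function on the cylinder $\R\times\Sp$. We denote by $D=(\partial_t,\nabla_\theta)$ and $\Div$ the covariant derivative and the divergence for the product metric, and by $e_0$ the unit vector in the direction of $t$. We set $\kappa:=(p-1)\mu$, $p':=p/(p-1)$ and $Z_T^r:=(T-r,T+r)\times\Sp$. The equation becomes
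\begin{equation}\label{Cyl}
-\Div\big(e^{\kappa t}|Du|^{p-2}Du\big)=e^{\kappa t}F,\quad F:=e^{(n-\kappa)t}f(x,u),
\end{equation}
and $\mathcal R_u=|e^{\mu t}u-\alpha|+|e^{\mu t}Du+\alpha\mu e_0|$. Constants may depend on $u$.

\smallskip
We use three known facts. First, by \cite[Theorem~1.1 and Steps~2.1--2.2]{SV}, $u$ is bounded, belongs to $C^1(\R^n\backslash\{0\})$ and satisfies the first estimate in
\begin{equation}\label{Upper}
|u|+|Du|\le Ce^{-\mu t},\qquad|F|\le Ce^{-\sigma t}|u|^{p-1}\qquad\text{for }t\ge0.
\end{equation}
The second estimate follows from the first, since $n-bq-\mu(q-1)=-\sigma$. As $bq<n$, we also get $f(x,u)\in L^1(\R^n)$, and radial test functions give
\begin{equation}\label{Flux}
-e^{\kappa t}\int_{\Sp}|Du|^{p-2}u_t\,d\theta=\int_{|x|<e^t}f(x,u)\,dx.
\end{equation}
Second, since $|F|\le C|u|^{p-1}$, the local bound of Serrin~\cite{Ser} and the gradient estimates of DiBenedetto~\cite{DiB} and Tolksdorf~\cite{Tol} give $\vartheta\in(0,1)$ and $C>0$ such that
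\begin{equation}\label{Local}
\|u\|_{C^{1,\vartheta}(Z_T^1)}\le C\|u\|_{L^p(Z_T^2)}\quad\forall T\ge2.
\end{equation}
Third, by \cite[Theorem~2.1]{CM}, a function with $\Delta_pu\in L^2_{\loc}$ satisfies $|\nabla u|^{p-2}\nabla u\in W^{1,2}_{\loc}$. Here $\Delta_pu$ is locally bounded in $\R^n\backslash\{0\}$, and so
\begin{equation}\label{StressReg}
|Du|^{p-2}Du\in W^{1,2}_{\loc}(\R\times\Sp).
\end{equation}

The first step is a scaling argument in the spirit of Kichenassamy and V\'eron~\cite{KV} and~\cite{SV}.

\begin{step}\label{StFirst}
For every solution $u$ of \eqref{Eq}, $\mathcal R_u(x)\to0$ as $|x|\to\infty$.
\end{step}

\begin{proof}
By \eqref{Upper} and \eqref{Local}, the functions $e^{\mu T}u(T+\cdot,\cdot)$ are relatively compact in $C^1_{\loc}$ as $T\to\infty$. Every limit $w$ solves \eqref{Cyl} with $F=0$ on the whole cylinder. By \eqref{Flux},
\begin{equation}\label{FluxLim}
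-e^{\kappa t}\int_{\Sp}|Dw|^{p-2}w_t\,d\theta=\mu^{p-1}|\Sp|\,|\alpha|^{p-2}\alpha.
\end{equation}
Let $A:=\limsup_{t\to\infty}\max_\theta e^{\mu t}u$. Along a sequence that realizes $A$, we obtain a limit $w\le Ae^{-\mu t}$ with equality at some point. If $A=0$, then $w\equiv0$ by the Harnack inequality~\cite{Ser}. If $A\ne0$, then $w$ and $Ae^{-\mu t}$ have the same nonzero gradient at each contact point. Their difference solves a linear uniformly elliptic equation near such a point, so the contact set is open by the strong maximum principle. In both cases $w\equiv Ae^{-\mu t}$, and \eqref{FluxLim} gives $A=\alpha$. The same argument applies to $\liminf_{t\to\infty}\min_\theta e^{\mu t}u$. Hence $e^{\mu t}u\to\alpha$ uniformly, and the convergence holds in $C^1$ by compactness.
\end{proof}

\section{The second-order term}\label{SecSecond}

Here we assume that $\alpha\ne0$, and we write $u=\alpha e^{-\mu t}(1+v)$. For a function $v$, put $\zeta:=Dv-\mu ve_0$ and
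$$\mathcal P(v):=\mu^{2-p}\Div\big(|\zeta-\mu e_0|^{p-2}(\zeta-\mu e_0)\big).$$
By \eqref{Cyl} and \eqref{Upper}, we have $-\mathcal P(v)=g$ with $|g|\le Ce^{-\sigma t}$ for $t\ge0$. Taylor's formula gives
\begin{equation}\label{Lin}
\mathcal P(v)=Lv+\Div G(\zeta),\quad L:=(p-1)(\partial_t^2-\mu\partial_t)+\Delta_\theta,
\end{equation}
where $G$ is smooth near $0$ and $|G(\zeta)|\le C|\zeta|^2$. By Step~\ref{StFirst}, the function $m(t):=\max_\theta(|v|+|Dv|)$ tends to $0$ as $t\to\infty$.

\begin{step}\label{StConv}
Let $k(t):=e^{-\delta_1t}$ for $t\ge0$ and $k(t):=e^{\min(\mu,\delta_1)t}$ for $t<0$. If $t_0$ is large, then
\begin{equation}\label{Conv}
m(t)\le C\int_{t_0}^\infty k(t-s)\,m(s)^2ds+C\rho(e^t)\quad\forall t\ge t_0+2.
\end{equation}
\end{step}

\begin{proof}
For large $t$, we have $G(\zeta)=B\zeta$ with a matrix $B$ that is small and, by \eqref{Local}, uniformly H\"older continuous. The linear estimates \cite[Theorems~8.17 and~8.32]{GT} give
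\begin{equation}\label{Schauder}
m(t)\le C\big(\|v\|_{L^2(Z_t^1)}+e^{-\sigma t}\big).
\end{equation}
Denote spherical averages by a bar, and write $G=(G_0,G_\theta)$. Integrating the equation over $(t,\infty)\times\Sp$, we find $(p-1)(\bar v'-\mu\bar v)+\bar G_0=\int_t^\infty\bar g$. Since $\bar v$ is bounded, it follows that
\begin{equation}\label{Mean}
|\bar v(t)|\le C\int_t^\infty e^{\mu(t-s)}m(s)^2ds+Ce^{-\sigma t}.
\end{equation}

Now multiply $v$ by a cutoff function that vanishes for $t\le t_0$ and equals $1$ for $t\ge t_0+1$. The product $\tilde v$ solves $-L\tilde v=\Div\tilde G+\tilde g$ on the whole cylinder. Here $\tilde G$ and $\tilde g$ are bounded, vanish for $t\le t_0$, and equal $G(\zeta)$ and $g$ for $t\ge t_0+1$. If $Y$ is a spherical harmonic of degree $j\ge1$, then $\int\tilde vY\,d\theta$ is the unique bounded solution of an ordinary differential equation, namely
\begin{equation}\label{Modes}
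\int\tilde vY\,d\theta=K_j'*\int\tilde G_0Y\,d\theta+K_j*\int\big(\tilde gY-\langle\tilde G_\theta,\nabla_\theta Y\rangle\big)d\theta,
\end{equation}
where
$$K_j(t):=\frac{\min\big(e^{-\delta_jt},e^{(\mu+\delta_j)t}\big)}{(p-1)(\mu+2\delta_j)}.$$
We have $|K_j'|+jK_j\le Ce^{-\delta_j|t|}$ uniformly in $j$. Let $\Pi_j$ be the projection onto the harmonics of degree at least $j$. The gradients of an orthonormal basis of harmonics are orthogonal, so the inequalities of Minkowski and Bessel yield
\begin{equation}\label{High}
\|\Pi_j\tilde v(t)\|_{L^2}\le C\int_{\R}e^{-\delta_j|t-s|}\big(\|\tilde G(s)\|_{L^2}+\|\tilde g(s)\|_{L^2}\big)ds.
\end{equation}
Finally, $\int_0^\infty e^{-\delta_1|t-s|-\sigma s}ds\le C\rho(e^t)$ for $t\ge1$. Thus \eqref{Conv} follows from \eqref{Schauder}, \eqref{Mean} and \eqref{High} with $j=1$.
\end{proof}

\begin{proof}[Proof of \eqref{Main} for $\alpha\ne0$ and of Theorem~\ref{Th2} (i)]
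Fix $\eta$ such that $\eta<\min(\sigma,\delta_1)<2\eta$. For $\varepsilon>0$, the number $A_\varepsilon:=\sup_{t\ge T}m(t)/(e^{-\eta t}+\varepsilon)$ is finite. Splitting the integral in \eqref{Conv} at $T$ gives
$$A_\varepsilon\le C\Big(\sup_{t\ge T}m(t)\Big)A_\varepsilon+C_T,$$
where $C$ is independent of $T$ and $\varepsilon$, and $C_T$ is independent of $\varepsilon$. We fix $T$ large and let $\varepsilon\to0$. This gives $m=O(e^{-\eta t})$. Inserting this bound in \eqref{Conv}, we obtain $m(t)\le C\rho(e^t)$, which is \eqref{Main}.

Now let $\delta_1<\eta<\min(\sigma,2\delta_1,\delta_2)$. Then $\tilde G$ and $\tilde g$ are $O(e^{-\eta t})$. By \eqref{Mean} and \eqref{High}, so are $\bar v$ and $\|\Pi_2v\|_{L^2}$. For $j=1$, the right-hand side of \eqref{Modes} is a constant multiple of $e^{-\delta_1t}$ up to $O(e^{-\eta t})$. Hence there exists $x_0\in\R^n$ such that $w:=v-\alpha^{-1}e^{-\delta_1t}\langle x_0,\theta\rangle$ is $O(e^{-\eta t})$ in $L^2(\Sp)$. Since $-Lw=\Div G(\zeta)+g$, the same bound holds pointwise by \cite[Theorem~8.17]{GT}.
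\end{proof}

\section{The energy estimate}\label{SecEnergy}

From here to the end of Section~\ref{SecPlane}, we assume that $\alpha=0$. We say that $(P_\beta)$ holds if $|u|+|Du|=O(e^{-\beta t})$ as $t\to\infty$. Thus $(P_\mu)$ holds, and $(P_{\mu+\delta})$ means that $\mathcal R_u=O(|x|^{-\delta})$. Since $u=-\int_t^\infty u_t$, it follows from \eqref{Local} that for $\beta>0$,
\begin{equation}\label{Crit}
\|Du\|_{L^p(Z_T^1)}=O(e^{-\beta T})\quad\Longrightarrow\quad(P_\beta).
\end{equation}

Let $\lambda_p>0$ be the best constant in the Poincar\'e inequality
$$\lambda_p\min_{c\in\R}\int_{\Sp}|w-c|^p\,d\theta\le\int_{\Sp}|\nabla_\theta w|^p\,d\theta.$$
Let $r_0:=\max(p',2)$, $r_1:=\max(p,2)$ and
$$\Psi(y_0,y_1):=\lambda_p^{-1/p}\,y_0^{1/r_0}\,y_1^{1/r_1}\,(y_0+y_1)^{1-1/r_0-1/r_1}\quad\text{for }y_0,y_1\ge0.$$
This function is concave, increasing and homogeneous of degree one. We define $\underline\delta>0$ by
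\begin{equation}\label{DeltaLow}
\Psi\big(\mu+\underline\delta,(p-1)\underline\delta\big)=1.
\end{equation}
Since $\lambda_2=n-1$, we have $\underline\delta=\delta_1$ when $p=2$. Theorem~\ref{Th2} (ii) is then the following statement.

\begin{step}\label{StEnergy}
Property $(P_{\mu+\underline\delta})$ holds.
\end{step}

\begin{proof}
Define
$$I(t):=e^{\kappa t}\int_{\Sp}|Du|^pd\theta,\quad I_0(t):=e^{\kappa t}\int_{\Sp}|Du|^{p-2}u_t^2\,d\theta,$$
as well as $I_1:=I-I_0$ and $E(t):=\int_t^\infty I$. Assume $(P_\beta)$ for some $\beta\ge\mu$, and let $\ell:=p\beta-\kappa+\sigma$.

We test \eqref{Cyl} with $\chi(t)u^h$, where $\chi\ge0$ has compact support and $u^h:=(u(\cdot+h,\cdot)-u)/h$. By convexity, $p|Du|^{p-2}\langle Du,Du^h\rangle\le(|Du|^p)^h$ for $h>0$, and the reverse inequality holds for $h<0$. Letting $h\to0^\pm$ gives the Pohozaev identity
$$(pI_0-I)'=-\kappa I-pe^{\kappa t}\int_{\Sp}Fu_t\,d\theta.$$
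Therefore
\begin{equation}\label{Poho}
pI_0=I+\kappa E+O(e^{-\ell t}).
\end{equation}

Next, let $c=c(t)=O(e^{-\beta t})$ be the minimizing constant in the Poincar\'e inequality for $u(t,\cdot)$. We test \eqref{Cyl} with $u-c$ on $(t,\infty)\times\Sp$. Since $\alpha=0$, \eqref{Flux} shows that there is no boundary term at infinity. Hence, by H\"older's inequality,
\begin{equation}\label{EnIneq}
E=-e^{\kappa t}\int_{\Sp}(u-c)|Du|^{p-2}u_t\,d\theta+O(e^{-\ell t})\le\Psi(I_0,I_1)+O(e^{-\ell t}).
\end{equation}
Here we used that, for the measure $e^{\kappa t}d\theta$,
$$\big\||Du|^{p-2}u_t\big\|_{L^{p'}}\le I_0^{1/r_0}I^{1/p'-1/r_0}\quad\text{and}\quad\|\nabla_\theta u\|_{L^p}\le I_1^{1/r_1}I^{1/p-1/r_1}.$$

Put $H:=I-(\mu+p\underline\delta)E$. By \eqref{Poho},
$$(I_0,I_1)=E\,\big(\mu+\underline\delta,(p-1)\underline\delta\big)+H\,(1/p,1/p')+O(e^{-\ell t}).$$
We bound $\Psi$ by its tangent plane at $(\mu+\underline\delta,(p-1)\underline\delta)$. Then \eqref{DeltaLow} and \eqref{EnIneq} give $H\ge-Ce^{-\ell t}$, that is,
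$$E'\le-(\mu+p\underline\delta)E+Ce^{-\ell t}.$$
It follows that $E=O(e^{-(p\beta'-\kappa)t})$ with $\beta':=\min(\mu+\underline\delta,\beta+\sigma/(2p))$, and \eqref{Crit} gives $(P_{\beta'})$. Starting from $\beta=\mu$, we reach $\mu+\underline\delta$ after finitely many iterations.
\end{proof}

\section{The Bochner-type inequality}\label{SecBochner}

For $\beta>\mu$, we set $\gamma:=(p-1)(\beta-\mu)$, $\tau:=1/(p-1)$ and
$$S=(S_0,X):=e^{(p-1)\beta t}|Du|^{p-2}Du,\qquad\Phi:=e^{(p-1)\beta t}F,$$
where $X$ is tangent to the sphere. By \eqref{StressReg}, $S\in W^{1,2}_{\loc}$, and so $DS=0$ a.e. on $\{S=0\}$. On the open set $\{S\ne0\}$, let $\nu:=S/|S|$ and $M_{ij}:=D_jS_i/|S|$. On this set, $Du=e^{-\beta t}|S|^{\tau-1}S$ belongs to $W^{1,2}_{\loc}$. Equation \eqref{Cyl} and the symmetry of $D^2u$ show that, a.e. on this set,
\begin{equation}\label{System}
\left\{\begin{aligned}&\tr M=\gamma\nu_0-\Phi/|S|\\&\big(\mathrm{Id}+(\tau-1)\nu\otimes\nu\big)M-\beta\,\nu\otimes e_0\text{ is symmetric.}\end{aligned}\right.
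\end{equation}
Our goal is the inequality
\begin{equation}\label{Key}
\int\chi^2|S|^2\le C_1\int\big(\chi'^2|S|^2+\chi^2\Phi^2\big)
\end{equation}
for all Lipschitz functions $\chi=\chi(t)$ with compact support in $(0,\infty)$, where the integrals are over the cylinder. We first explain how it is used. We fix a smooth function $\chi_0(t)$ that vanishes for $t\le1$ and equals $1$ for $t\ge2$.

\begin{step}\label{StBoot}
Let $\mu<\beta_1\le\beta_2$. Assume $(P_{\beta_1})$, and assume that \eqref{Key} holds with the same constant for all $\beta\in[\beta_1,\beta_2]$. Then $(P_\beta)$ holds for some $\beta>\beta_2$.
\end{step}

\begin{proof}
Suppose that $(P_\beta)$ holds for some $\beta\in[\beta_1,\beta_2]$. Then $S$ is bounded and $\Phi=O(e^{-\sigma t})$ for $t\ge0$. By approximation, we may use in \eqref{Key} the function
\begin{equation}\label{Weight}
\chi(t)=\chi_0(t)\,e^{\lambda\min(t,2T-t)},\quad\lambda:=\tfrac12\min\big(\sigma,C_1^{-1/2}\big).
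\end{equation}
We absorb the term containing $\chi'$ on $\{t\ge2\}$ and let $T\to\infty$. This gives $\int_{t\ge2}e^{2\lambda t}|S|^2<\infty$. By \eqref{Local}, $S$ is uniformly H\"older continuous with exponent $\vartheta':=\vartheta\min(1,p-1)$. By interpolation, $|S|=O(e^{-\lambda't})$ with $\lambda':=2\vartheta'\lambda/(2\vartheta'+n)$. Hence $(P_{\beta+\tau\lambda'})$ holds. The gain $\tau\lambda'$ does not depend on $\beta$, so finitely many iterations suffice.
\end{proof}

In the rest of this section, $n\ge3$, $1<p<2$, and $\beta$ ranges over a compact subset of $(\mu,\mu+\delta_1]$. Constants are uniform in $\beta$. We set
\begin{gather*}
\epsilon:=\frac{2-p}{p}\in(0,1),\quad P:=1+\epsilon,\quad Q:=1-\epsilon,\quad m:=\frac{n-2}{n-1}\in\Big[\frac12,1\Big),\\
k_1:=\frac{2\epsilon^2}{P},\quad k_2:=\frac{2\epsilon(1+2\epsilon)}{P},\quad k_3:=4\epsilon+mk_2.
\end{gather*}
Then $\tau=P/Q$. By \eqref{Deltaj} and the inequality $\tau\gamma<\beta$, we have
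\begin{equation}\label{Range}
m\gamma\beta\le n-2\quad\text{and}\quad m\gamma^2\le(n-2)/\tau.
\end{equation}
Let $c:=S_0/|S|$ and $s:=|X|/|S|$. For a function $\varphi$ and a field $Y$ tangent to the sphere, let
$$[\varphi,Y]:=\partial_t\varphi\,\divergence_\theta Y-\langle\nabla_\theta\varphi,\partial_tY\rangle.$$
We introduce the polynomials
\begin{align*}
R(z)&:=(1-z)\big(2P-m-m(k_1+k_2)z\big)-mz(1+2\epsilon z),\\
\Theta(z)&:=Q\beta z+\tfrac12\gamma R(z)+\tfrac14\gamma Pk_3z
\end{align*}
and the quantities
\begin{align*}
\mathcal N_0&:=(\divergence_\theta X)^2-\tr\big((\nabla_\theta X)^2\big)-(n-2)|X|^2+2[S_0,X]+2\epsilon\big[|S|,cX\big],\\
J&:=\divergence_\theta\big((1-k_1s^2)S_0X\big),\\
\mathcal N&:=\mathcal N_0-m\gamma J-\partial_t\big(|S|^2\Theta(s^2)\big).
\end{align*}
Every expression differentiated here is a locally Lipschitz function of $S$ which is smooth for $S\ne0$ and vanishes at $S=0$.

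\begin{step}\label{StPoint}
There exist $\iota,c_1,C>0$ such that, almost everywhere,
\begin{equation}\label{Point}
\mathcal N-\iota J\le-c_1\big(|S|^2+|DS|^2\big)+C\Phi^2.
\end{equation}
\end{step}

\begin{proof}
The inequality is trivial a.e. on $\{S=0\}$. Elsewhere it is an algebraic statement about the matrices that satisfy \eqref{System}, and by homogeneity we may assume that $|S|=1$ at the point under consideration. We choose an orthonormal frame $e_0,\dots,e_{n-1}$ such that $\nu=ce_0+se_1$. We assume that $\Phi=0$ until the last paragraph of the proof.

\smallskip\noindent\emph{The free variables.}
Put
\begin{gather*}
r_j:=cM_{0j}+sM_{1j},\quad w_j:=cM_{1j}-sM_{0j},\quad r:=r_0,\quad w:=w_0,\\
h:=\sum_{i\ge2}M_{ii},\quad\eta:=h-m\gamma c,\quad A:=\tau c^2+s^2.
\end{gather*}
Then $M_{00}=cr-sw$ and $M_{10}=sr+cw$. The system \eqref{System} says that the block $(M_{ij})_{i,j\ge2}$ is symmetric and that
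\begin{equation}\label{Rel}
\left\{\begin{aligned}
&M_{11}=\gamma c-h-M_{00}\\
&AM_{01}=\tau sr+cw-(\tau-1)csM_{11}-\beta s\\
&M_{i0}=\tau cr_i-sw_i,\quad M_{i1}=\tau sr_i+cw_i\quad\text{for }i\ge2.
\end{aligned}\right.
\end{equation}
Let $M^\circ$ be the traceless part of that block, and let $V$ be the list of the variables $r$, $w$, $\eta$, $M^\circ$ and $(r_i,w_i)_{i\ge2}$. By \eqref{Rel}, $|M|\le C(1+|V|)$.

\smallskip\noindent\emph{Computation of $\mathcal N_0$.}
The chain rule gives $D_j|S|=r_j$, $D_j(s^2)=2csw_j$, $D_j(cX)_1=csr_j+(c^2-s^2)w_j$, and $D_j(cX)_i=cM_{ij}$ for $i\ge2$. Let $\mathsf d:=M_{00}M_{11}-M_{01}M_{10}=rw_1-r_1w$. Since $1+\epsilon(c^2-s^2)=QA$, we obtain
$$\mathcal N_0=2QA\,\mathsf d+2h(\gamma c-h)+2\epsilon chr+\frac{n-3}{n-2}h^2-(n-2)s^2-\mathcal Q,$$
where
$$\mathcal Q:=|M^\circ|^2+2\sum_{i\ge2}\big(\tau(1+\epsilon c^2)r_i^2-\epsilon cs\,r_iw_i+w_i^2\big).$$
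The first two lines of \eqref{Rel} give
$$A\,\mathsf d=(\gamma c-h)(\tau cr-sw)-\tau r^2-w^2+\beta sM_{10}.$$
With $\mathcal B:=2Pr^2+2Qw^2+2\eta(cr-Qsw)+\eta^2/m$, it follows that
\begin{multline}\label{N0}
\mathcal N_0=-\mathcal B-\mathcal Q+2Q\beta sM_{10}+2\gamma c\big((P-m)cr-Q(1-m)sw\big)\\
+m\gamma^2c^2-(n-2)s^2.
\end{multline}

\smallskip\noindent\emph{Computation of $J$.}
We have
$$J=(1-k_1s^2)\,c\,(M_{11}+h)-2k_1c^3s^2M_{11}+(1-k_1s^2+2k_1c^2s^2)\,sM_{01}.$$
The constant $k_1$ was chosen so that $1-k_1s^2+2k_1c^2s^2=A(1+2\epsilon s^2)/\tau$. After we substitute for $AM_{01}$, the coefficient of $M_{11}$ in the last two terms becomes $-k_2cs^2$. Since $M_{11}=(1-m)\gamma c-\eta-M_{00}$, we get
\begin{multline}\label{J}
J=\gamma c^2\big(1-(k_1+(1-m)k_2)s^2\big)-c(cr-sw)\big(1-(k_1+k_2)s^2\big)\\
+k_2cs^2\eta+(1+2\epsilon s^2)\,s\,\big(sr+(cw-\beta s)/\tau\big).
\end{multline}

\smallskip\noindent\emph{Computation of $\mathcal N$.}
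By \eqref{N0} and \eqref{J}, the terms of $\mathcal N_0-m\gamma J+\mathcal B$ that contain $r$ or $w$ add up to $2Q\beta sM_{10}+\gamma(R(s^2)r+W(s^2)csw)$, where
$$W(z):=-2Q(1-m)-m\big(1-(k_1+k_2)z\big)-m(1+2\epsilon z)/\tau.$$
Both $R'$ and $W$ are affine with slope $4mk_1$, and $W(0)-R'(0)=k_3$. Moreover, $sM_{10}=s^2r+csw$ and
$$\partial_t\big(|S|^2\Theta(s^2)\big)=2\Theta(s^2)\,r+2\Theta'(s^2)\,csw.$$
Therefore
\begin{equation}\label{N}
\mathcal N=-\mathcal B-\mathcal Q+\tfrac12\gamma k_3s\,(Qcw-Psr)-m\gamma k_2cs^2\eta+s^2Z,
\end{equation}
where
$$Z:=-(n-2)+m\gamma\beta(1+2\epsilon s^2)/\tau+m\gamma^2c^2\big(k_1+(1-m)k_2\big).$$

\smallskip\noindent\emph{The sign of $\mathcal N$.}
Since $c^2/P+Qs^2\le1<1/m$, the quadratic form $\mathcal B+\mathcal Q$ is positive definite in $V$. Maximizing \eqref{N} in $r$ and $w$, we find
$$\mathcal N\le-\frac{\eta^2}{2m}+\gamma k_4cs^2\eta+\frac{\gamma^2k_3^2}{32}s^2(Ps^2+Qc^2)+s^2Z,$$
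where
$$k_4:=\tfrac14(1+Q)k_3-mk_2=\epsilon(2-\epsilon)-\tfrac14mk_2(2+\epsilon).$$
From $2\epsilon\le k_2\le3\epsilon$ and $1/2\le m\le1$, we get $|k_4|\le3\epsilon/2$ and $k_3^2\le(4+3m)^2\epsilon^2\le64m\epsilon^2$. Maximizing in $\eta$ then gives
$$\mathcal N\le s^2\Big(Z+m\gamma^2\epsilon^2\big(2Ps^2+2Qc^2+\tfrac98c^2\big)\Big).$$
We now use \eqref{Range} and the bound $k_1+(1-m)k_2\le\epsilon(1+4\epsilon)/P$. The result is
$$\mathcal N\le-\frac{2\epsilon(n-2)}{P}s^2\bigg(\epsilon^3s^2+\Big(1-\frac{Q(1+4\epsilon)}{2P}-\epsilon Q^2-\frac{9}{16}\epsilon Q\Big)c^2\bigg).$$
We have $Q(1+4\epsilon)/(2P)\le2/3$, because $12\epsilon^2-5\epsilon+1>0$. Also $\epsilon Q^2\le4/27$ and $\epsilon Q\le1/4$. Since $2/3+4/27+9/64<1$, we conclude that $\max_V\mathcal N\le-c_2s^2$ for some $c_2>0$.

The linear part of \eqref{N} is $O(s|V|)$, so the maximum is attained at a point $V=O(s)$. Hence $\mathcal N\le-c_3(s^2+|V|^2)$ for some $c_3>0$. On the other hand, \eqref{J} gives $J\ge\gamma-C(s^2+|V|)$. For small $\iota>0$, it follows that $\mathcal N-\iota J\le-c_4(1+|V|^2)$ with $c_4>0$. This proves \eqref{Point} when $\Phi=0$.

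\smallskip
If $\Phi\ne0$, we add $\Phi$ to $M_{11}$ and $-(\tau-1)cs\Phi/A$ to $M_{01}$. The new matrix satisfies \eqref{System} with $\Phi=0$. This changes $\mathcal N-\iota J$ by at most $C|\Phi|(1+|M|+|\Phi|)$, and \eqref{Point} follows from Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2} (iii) for $n\ge3$]
By Bochner's formula on $\Sp$, the first three terms of $\mathcal N_0$ together have zero integral over a.e. sphere, and so does $J$. Integration by parts gives
$$\int\chi^2[\varphi,Y]=-2\int\chi\chi'\varphi\,\divergence_\theta Y.$$
These identities hold for fields of class $W^{1,2}_{\loc}$ by density. Consequently,
$$\Big|\int\chi^2(\mathcal N-\iota J)\Big|\le C\int|\chi\chi'|\,|S|\,(|S|+|DS|).$$
Together with \eqref{Point} and Young's inequality, this proves \eqref{Key}. By Step~\ref{StEnergy}, we may apply Step~\ref{StBoot} with $\beta_1=\mu+\min(\underline\delta,\delta_1)$ and $\beta_2=\mu+\delta_1$.
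\end{proof}

\section{The two-dimensional case}\label{SecPlane}

Now let $n=2$ and $p>1$, so that $\theta\in\R/2\pi\mathbb Z$. We keep the definitions of $\gamma$, $\tau$, $S$ and $\Phi$, and we put $\delta:=\beta-\mu=\tau\gamma$. Where $S\ne0$, we write $S=e^\varrho\nu$, with $\nu=(c,s)=(\cos\phi,\sin\phi)$ and $\nu^\perp:=(-s,c)$. Then \eqref{System} reads
\begin{equation}\label{Sys2}
\langle D\varrho,\nu\rangle+\langle D\phi,\nu^\perp\rangle=\gamma c-\frac{\Phi}{|S|},\qquad\langle D\phi,\nu\rangle-\tau\langle D\varrho,\nu^\perp\rangle=\beta s.
\end{equation}
For $\Phi=0$, the solutions of \eqref{Sys2} that do not depend on $t$ are given by
\begin{equation}\label{ODE}
\phi_\theta=\Omega(\phi):=\frac{\delta c^2+\beta s^2}{\tau c^2+s^2},\qquad\varrho_\theta=\Upsilon(\phi):=\frac{(\gamma-\beta)cs}{\tau c^2+s^2}.
\end{equation}
Their frequency is
\begin{equation}\label{Omega}
\omega:=2\pi\bigg(\int_0^{2\pi}\frac{d\phi}{\Omega(\phi)}\bigg)^{-1}=\frac{\sqrt\delta+\sqrt\beta}{\tau/\sqrt\delta+1/\sqrt\beta}.
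\end{equation}
It increases from $0$ to $\infty$ with $\delta$, and it equals $1$ exactly when $\delta=\delta_*$.

\smallskip
We define the complex-valued function
$$z:=\exp\bigg(\varrho+\int_0^\phi\frac{i\omega-\Upsilon}{\Omega}\bigg),$$
with $z:=0$ where $S=0$. It is well defined, by \eqref{Omega} and because $\Upsilon/\Omega$ is odd and periodic. It is a Lipschitz function of $S$, and $|z|$ is comparable to $|S|$. The operator $\mathcal D:=-i\partial_\theta-\omega$ is self-adjoint on the circle, with spectrum $\mathbb Z-\omega$. Let $z^\perp$ be the projection of $z(t,\cdot)$ onto the orthogonal complement of $\ker\mathcal D$.

\begin{step}\label{StPlane}
Locally uniformly in $\beta>\mu$, and for $\chi$ as in \eqref{Key}, we have
\begin{equation}\label{Key2}
\int\chi^2\big(|z_t|^2+|\mathcal Dz|^2\big)\le C\int\big(\chi'^2|z^\perp|^2+\chi^2\Phi^2\big).
\end{equation}
\end{step}

\begin{proof}
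Let $U:=(\varrho_t,\varrho_\theta-\Upsilon)$ and $V:=(\phi_t,\phi_\theta-\Omega)$. Then
$$(z_t,i\mathcal Dz)=z\Big(U+\frac{i\omega-\Upsilon}{\Omega}V\Big)\quad\text{and}\quad\Real(\bar z_t\,\mathcal Dz)=\frac{\omega}{\Omega}|z|^2\det(U,V).$$
By \eqref{Sys2} and \eqref{ODE}, we have $\langle V,\nu^\perp\rangle=-\langle U,\nu\rangle-\Phi/|S|$ and $\langle V,\nu\rangle=\tau\langle U,\nu^\perp\rangle$. Thus
$$\det(U,V)=-\langle U,\nu\rangle^2-\tau\langle U,\nu^\perp\rangle^2-\langle U,\nu\rangle\Phi/|S|.$$
It follows that, for some $c_1>0$,
$$c_1\big(|z_t|^2+|\mathcal Dz|^2\big)\le-\Real(\bar z_t\,\mathcal Dz)+C\Phi^2\quad\text{a.e.}$$
Since $\mathcal D$ is self-adjoint,
$$-\int\chi^2\Real(\bar z_t\,\mathcal Dz)=\int\chi\chi'\Real\big(\overline{z^\perp}\,\mathcal Dz\big).$$
Young's inequality now gives \eqref{Key2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2} (iv)]
If $0<\delta<\delta_*$, then $0<\omega<1$, and so $\|\mathcal Dz\|_{L^2}\ge\min(\omega,1-\omega)\|z\|_{L^2}$ on each circle. Hence \eqref{Key2} implies \eqref{Key}. By Steps~\ref{StEnergy} and~\ref{StBoot}, $(P_\beta)$ holds for all $\beta<\mu+\delta_*$.

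Now take $\beta=\mu+\delta_*$. By what we just proved, $|z|=O(e^{\varepsilon t})$ and $\Phi=O(e^{(\varepsilon-\sigma)t})$ for every $\varepsilon>0$. We still have $\|z^\perp\|_{L^2}\le\|\mathcal Dz\|_{L^2}$ on each circle. We may therefore use in \eqref{Key2} a weight of the form \eqref{Weight} with a small $\lambda>0$, absorb the term containing $\chi'$, and let $T\to\infty$. We obtain
$$\int_{t\ge2}e^{2\lambda t}\big(|z_t|^2+|\mathcal Dz|^2\big)<\infty.$$
Thus $\|z(t,\cdot)\|_{L^2}$ stays bounded as $t\to\infty$, and $z$ is bounded in $W^{1,2}(Z_T^1)$ uniformly for large $T$. By the Sobolev embedding, $S$ is bounded in $L^{p'}(Z_T^1)$. Since $|S|^{p'}=e^{p\beta t}|Du|^p$, \eqref{Crit} gives $(P_{\mu+\delta_*})$.
\end{proof}

\begin{proof}[End of the proofs of Theorems~\ref{Th1} and~\ref{Th2}]
It remains to prove Theorem~\ref{Th2} (iii) for $n=2$. Take $\delta=\delta_1$ and $\beta=\mu+\delta_1$. Then $\beta\delta=\tau>1$, and so $\beta>1$. The denominator in \eqref{Omega} exceeds the numerator by $(\beta-1)(\sqrt\delta-1/\sqrt\beta)>0$. Hence $\delta_1<\delta_*$, and (iii) follows from (iv).

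Theorem~\ref{Th1} was proved in Section~\ref{SecSecond} when $\alpha\ne0$. When $\alpha=0$, it follows from Theorem~\ref{Th2} (ii) and (iii).
\end{proof}

\section{The optimality of the estimates}\label{SecOpt}

In each example we construct $u$ first. We then let $g$ be the left-hand side of the equation in \eqref{Eq}, and we set
\begin{equation}\label{Deff}
f(x,s):=g(x)\frac{|s|^{q-2}s}{|u(x)|^{q-2}u(x)},
\end{equation}
with $f(x,s):=0$ where $g(x)=0$. Condition \eqref{Growth} amounts to the bound $|g|\le\Lambda|x|^{-bq}|u|^{q-1}$.

\begin{proof}[Proof of Theorem~\ref{Th3} (i)]
The standard radial function
$$u_0:=(1+|x|^\sigma)^{-\mu/\sigma}=e^{-\mu t}(1+v_0)$$
solves \eqref{Eq} with $f=(p-1)\mu^{p-1}(\mu+\sigma)|x|^{-bq}|u|^{q-2}u$. We have $v_0\sim-(\mu/\sigma)e^{-\sigma t}$ as $t\to\infty$, which settles the case $\sigma<\delta_1$.

Let $\sigma\ge\delta_1$. For $t\ge0$, the function $-\mathcal P(v_0)$ is positive and comparable to $e^{-\sigma t}$, and the derivatives of $v_0$ are $O(e^{-\sigma t})$. Suppose that $v_1$ is smooth, vanishes for $t\le1$, tends to $0$ at infinity, and satisfies
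\begin{equation}\label{Pert}
\|v_1\|_{C^2}\le\varepsilon\quad\text{and}\quad|\mathcal P(v_1)|\le\varepsilon e^{-\sigma t}.
\end{equation}
For $t\ge0$ and small $\varepsilon$, the operator $\mathcal P$ is uniformly nondegenerate on the functions $s_0v_0+s_1v_1$ with $0\le s_0,s_1\le1$, because $e^{\mu t}\partial_tu_0\le-c_0<0$. Taylor's formula gives
$$|\mathcal P(v_0+v_1)-\mathcal P(v_0)-\mathcal P(v_1)|\le C\varepsilon e^{-\sigma t}.$$
Thus, for small $\varepsilon$, the function $u:=e^{-\mu t}(1+v_0+v_1)$ is comparable to $u_0$, and $g$ is comparable to $|x|^{-bq}u^{q-1}$. It is a positive solution with $f(x,u)>0$ and $\alpha=1$. It remains to choose $v_1$ so that $v_0+v_1$ is not $o(\rho(e^t))$.

If $\sigma=\delta_1$, we take a small multiple of $\chi_0(t)\,te^{-\sigma t}\theta_n$. It satisfies \eqref{Pert} by \eqref{Lin}, since $L(te^{-\sigma t}\theta_n)=-(p-1)(\mu+2\sigma)e^{-\sigma t}\theta_n$.

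If $\sigma>\delta_1$, we fix an integer $N\ge\sigma/\delta_1$ and look for
$$\tilde v=e^{-\delta_1t}\theta_n+\sum_{j=2}^Ne^{-j\delta_1t}Y_j(t,\theta)\quad\text{with}\quad\mathcal P(\tilde v)=o(e^{-N\delta_1t}),$$
where each $Y_j$ is a polynomial in $t$ whose coefficients are finite sums of spherical harmonics. The Taylor expansion of $\mathcal P(\tilde v)$ has coefficients in the same class. Its term of order $e^{-j\delta_1t}$ is $L(e^{-j\delta_1t}Y_j)$ plus an expression that depends only on the previous terms. On each harmonic, $L$ is an ordinary differential operator with constant coefficients, so we can choose the $Y_j$ successively to cancel these terms. For large $T$, the function $v_1:=\chi_0(t)\,\tilde v(t+T,\theta)$ satisfies \eqref{Pert} and has the required behavior.
\end{proof}

The examples with $\alpha=0$ come from homogeneous subsolutions in a half-space.

\begin{step}\label{StOdd}
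Let $\beta>\mu$, and let $\psi$ be smooth on the closed upper hemisphere, positive inside and zero on the equator. Assume that $w:=e^{-\beta t}\psi$ satisfies $\Div(e^{\kappa t}|Dw|^{p-2}Dw)\ge0$ in $\{x_n>0\}$. Then there exist $c_0>0$, a function $f$ satisfying \eqref{Growth} and a solution $u$ of \eqref{Eq} such that $\alpha=0$ and $u\ge c_0w$ for $x_n>0$ and large $|x|$.
\end{step}

\begin{proof}
Take a nonzero function $g\ge0$ in $C_c^\infty(\{x_n>0,\,|x|<1\})$, and extend it oddly in $x_n$. Let $u$ be the minimizer of $\frac1p\int|x|^{-ap}|\nabla u|^p-\int gu$ in the energy space. By uniqueness, $u$ is odd. Testing with its negative part in $\{x_n>0\}$ shows that $u\ge0$ there. By the strong maximum principle and the boundary point lemma \cite[Chapter~5]{PS}, we have $u>0$ in $\{x_n>0\}$ and $\partial_nu>0$ on $\{x_n=0\}\backslash\{0\}$. In particular, the function \eqref{Deff} satisfies \eqref{Growth}, and $u\ge c_0w$ on $\{|x|=1,\,x_n\ge0\}$ for some $c_0>0$. Since $g$ is odd, $\alpha=0$. Finally, for every $\varepsilon>0$, the function $(c_0w-u-\varepsilon)^+$ has compact support in $\{|x|>1,\,x_n>0\}$. Using it as a test function shows that it vanishes.
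\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th3} (ii) and (iii)]
Write $\theta_n=\sin y$ with $y\in[0,\pi/2]$. For $w=e^{-\beta t}\psi(y)$, we have $\Div(e^{\kappa t}|Dw|^{p-2}Dw)=e^{\kappa t}|Dw|^{p-2}w\,\mathcal E$, where
$$\mathcal E=(p-1)\Big(\frac{\psi''}{\psi}+\beta(\beta-\mu)\Big)+(p-2)\beta^2\frac{\psi'^2-\psi\psi''}{\beta^2\psi^2+\psi'^2}-(n-2)\frac{\psi'}{\psi}\tan y.$$
We take $\psi=e^{-\varepsilon\sin^2y}\sin y$. Then $\mathcal E$ is smooth in $(y,\varepsilon,\beta)$ up to $y=0$ and $y=\pi/2$. First let $\beta=\mu+\delta_1$. The assumption $ap<2(n-p)$ means that $(p-1)(1-\mu)<n-1$, that is, $\beta>1$. For $\varepsilon=0$,
$$\mathcal E=\frac{(p-2)(\beta^2-1)\cos^2y}{\beta^2\sin^2y+\cos^2y},$$
which is positive except at $y=\pi/2$. At that point, $\partial_\varepsilon\mathcal E=2(n-1)>0$. Hence $\mathcal E>0$ on $[0,\pi/2]$ for some small $\varepsilon>0$. This remains true for some $\beta\in(\mu,\mu+\delta_1)$, and Step~\ref{StOdd} gives (ii).

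For (iii), let $n=2$ and $\beta=\mu+\delta_*$, and solve \eqref{ODE} with $\phi(0)=\pi/2$. Since $\omega=1$ and $\Omega$ is $\pi$-periodic, $\phi(\pi)=3\pi/2$. Thus $\psi:=-\beta^{-1}e^{\tau\varrho}\cos\phi$ is positive on $(0,\pi)$ and vanishes at both ends. The second equation in \eqref{Sys2} gives $\psi'=e^{\tau\varrho}\sin\phi$. The first one then shows that $w=e^{-\beta t}\psi$ solves \eqref{Cyl} with $F=0$. Another application of Step~\ref{StOdd} completes the proof.
\end{proof}

\end{document}
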